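\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\SR}[2]{\Sigma_{#1}^{#2}\RN}
\newcommand{\PR}[2]{\Pi_{#1}^{#2}\RN}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\lvert #1\rvert_1}

\begin{document}

\title{Strict Inequalities in the Real Hierarchy\\ via Lagrange Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schaefer and \v{S}tefankovi\v{c} that strict
inequalities suffice at every level of the real hierarchy. The proof rests on one
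observation: a system of polynomial equations has a real solution if and only if the
Lagrange conditions for a solution nearest to the origin can be met approximately.
Above the first level this removes the effective {\L}ojasiewicz inequality from the
argument, along with all other bounds on exponents and coefficients. As a by-product,
the degree of the complete problems drops from $6$ to $4$.
\end{abstract}

{\bfseries\noindent Keywords: }
theory of the reals, real hierarchy, strict inequalities, Lagrange multipliers, curve selection.

{\bfseries\noindent MSC Classification: }
68Q15, 68Q17, 14P10

\section{Introduction}

Completeness results at the second level of the theory of the reals first came in two kinds.
The Hausdorff distance problem~\cite{JKM24} and the complement of an escape problem for linear
dynamical systems~\cite{DLNOW21} were shown to be as hard as $\forall\exists$-sentences with
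strict inequalities only. A form of area universality~\cite{DKMR23} was shown to be as hard as
arbitrary $\forall\exists$-sentences. Schaefer and \v{S}tefankovi\v{c}~\cite{SS24} proved that
the restriction makes no difference at any level, extending their earlier theorem for the first
level~\cite{SS17}.

We show that one substitution does the work at all levels above the first. For real polynomials
$g=(g_1,\dots,g_m)$ in the variables $y=(y_1,\dots,y_n)$, the statement $(\exists y)\ g(y)=0$ is
equivalent to
\begin{equation}\label{eq:test}
(\forall z)(\exists y,\lambda)\quad
\bigl(z^2+\norm{\lambda}^2\bigr)\norm{g(y)}^2
+\Bigl\lVert\, y+\sum_{j=1}^m\lambda_j\nabla g_j(y)\Bigr\rVert^2<1,
\end{equation}
where $z\in\RN$, $\lambda\in\RN^m$, and $\norm{\cdot}$ is the Euclidean norm.
Section~\ref{sec:main} proves this in about a page. The only result from real algebraic geometry
it uses is the classical curve selection lemma, which is purely qualitative.

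The proof in~\cite{SS24} quotes the first level from~\cite{SS17}, and a reader who is content to do
the same can stop after Section~\ref{sec:remove}. So that no case of the theorem rests on a
citation, Section~\ref{sec:first} proves the first level as well.

We begin with the precise statement, a normal form, and a comparison with earlier work.

\subsection*{The Real Hierarchy}

Our sentences are in prenex form, with variables ranging over $\RN$. The quantifier-free part, or
{\em matrix}, is built with $\wedge$ and $\vee$ from comparisons $<,\leq,=,\geq,>$ of terms.
Terms are built with $+$, $-$ and $\cdot$ from variables and integers written in binary. There is
no negation. A sentence is {\em strict} if its only comparisons are $<$ and $>$.

The class $\SR{k}{}$ consists of the problems that reduce in polynomial time (many-one) to the
truth of sentences with $k$ alternating quantifier blocks, the first existential. For $\PR{k}{}$
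the first block is universal. Allowing only strict sentences gives $\SR{k}{<}$ and $\PR{k}{<}$,
and allowing only $\leq$ and $\geq$ gives $\SR{k}{\leq}$ and $\PR{k}{\leq}$.

\begin{theorem}[Schaefer, \v{S}tefankovi\v{c}~\cite{SS24}]\label{thm:main}
For every $k\geq 1$, $\SR{k}{}=\SR{k}{<}$ and $\PR{k}{}=\PR{k}{<}$.
\end{theorem}

Negating a strict sentence exchanges the quantifiers and leaves only weak inequalities, so taking
complements gives the companion result.

\begin{corollary}[\cite{SS24}]
For every $k\geq 1$, $\SR{k}{}=\SR{k}{\leq}$ and $\PR{k}{}=\PR{k}{\leq}$.
\end{corollary}

\subsection*{A Word on Normal Forms}

We use the standard translation of formulas into quadratic equations, see, for
example,~\cite[Lemma 3.2]{SS17}. The proof is short, so we include it.

\begin{lemma}\label{lem:quad}
Given a quantifier-free formula $\varphi(x)$, possibly with negations, one can compute in polynomial
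time integer polynomials $g=(g_1,\dots,g_m)$ of degree at most $2$ such that
$\varphi(x)\Leftrightarrow(\exists w)\ g(x,w)=0$ for every real tuple~$x$.
\end{lemma}

\begin{proof}
By De Morgan's laws and trichotomy we can write $\varphi$ using $\wedge$, $\vee$, and atoms
$p\geq0$ and $p>0$. Replace these atoms with $p-v^2$ and $pv^2-1$, respectively, taking a fresh
variable $v$ each time. Replace $\vee$ with the operation $(a,b)\mapsto ab$, and $\wedge$ with
$(a,b)\mapsto a^2+b^2$. By induction, the resulting expression vanishes for some values of the
fresh variables exactly if $\varphi(x)$ holds. Now give every node of the expression tree a
variable and an equation defining its value, and add an equation setting the root to~$0$.
\end{proof}

\subsection*{Earlier Proofs and Related Ideas}

It is tempting to replace $(\exists y)\ g(y)=0$ with $(\forall z)(\exists y)\ z^2\norm{g(y)}^2<1$.
This fails because approximate solutions can escape to infinity, as they do for
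$g=(y_1y_2-1,\,y_1)$. Earlier arguments detect the escape by bounding how quickly $g$ can decay.

Schaefer and \v{S}tefankovi\v{c}~\cite[Theorem 2.4]{SS24} invert the escaping coordinates and apply
Solern\'{o}'s effective {\L}ojasiewicz inequality~\cite{S91}. A more elementary bound appears in a
recent preprint by OpenAI on the counting hierarchy~\cite{O26}: a non-negative quartic $f$ in $n$
variables has no zero if and only if
\[
\min_y\Bigl(\sum_i y_i^6+6v^{5^n+1}f(y)\Bigr)>v\quad\text{for all sufficiently large $v$.}
\]
This is derived from a characteristic polynomial in an algebra of dimension $5^n$. It serves another
purpose in~\cite{O26}, but it yields Theorem~\ref{thm:main} for $k\geq2$, and it is the simplest
earlier route we know. In both approaches one has to prove an explicit, exponentially large bound on an
exponent, and then build that power into the sentence by repeated squaring.

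Sentence~\eqref{eq:test} needs neither step, because the Lagrange conditions prevent the escape. They
confine $y$ to a bounded set, and we never have to know how large that set is.

We have not seen the equivalence in the literature, but the techniques behind its two directions
are well known. One direction is the quadratic penalty method~\cite{FM68}. That minimizers satisfy
approximate Lagrange conditions, with products of multipliers and constraints tending to zero, is
due to Andreani, Mart\'{\i}nez and Svaiter~\cite{AMS10}. The other direction compares orders of
growth along a curve. This method goes back to Milnor~\cite{M68}. N\'{e}methi and
Zaharia~\cite{NZ92} used it at infinity, and Kurdyka, Mostowski and Parusi\'{n}ski~\cite{KMP00} used
it on sets where a gradient is close to radial. Schweighofer's gradient tentacles~\cite{Sch06} also
use an inequality on the gradient to deal with infima that are not attained.

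\section{From Equations to Strict Inequalities}\label{sec:main}

In Section~\ref{sec:bound} we show that the witnesses $y$ of~\eqref{eq:test} form a bounded set.
Section~\ref{sec:remove} deduces the equivalence and Theorem~\ref{thm:main}.
Section~\ref{sec:degree} is a supplement on the degree. For a polynomial map
$g:\RN^n\rightarrow\RN^m$ with real coefficients, write
\[
R(y,\lambda)=y+\sum_{j=1}^m\lambda_j\nabla g_j(y).
\]
Then $R(y,\lambda)=0$ is the Lagrange condition for minimizing $\norm{y}^2/2$ subject to $g(y)=0$.

\subsection{Bounding the Witnesses}\label{sec:bound}

We need the following case of the curve selection lemma.

\begin{lemma}[Milnor~{\cite[Lemma 3.1]{M68}}]\label{lem:curve}
Let $U\subseteq\RN^d$ be defined by a finite conjunction of strict polynomial inequalities with real
coefficients. If $0$ lies in the closure of $U$, then there is a real-analytic curve
$\gamma:[0,\varepsilon)\rightarrow\RN^d$ with $\gamma(0)=0$ and $\gamma(s)\in U$ for all $s>0$.
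\end{lemma}

\begin{lemma}\label{lem:bounded}
For every polynomial map $g$, the set $B$ of all $y\in\RN^n$ for which some $\lambda\in\RN^m$ satisfies
\begin{equation}\label{eq:B}
\norm{\lambda}\,\norm{g(y)}<1\quad\text{and}\quad\norm{R(y,\lambda)}<1
\end{equation}
is bounded.
\end{lemma}

\begin{proof}
Suppose that $B$ is unbounded. We first find a curve of solutions of~\eqref{eq:B} on which $y$
goes to infinity. Let $U$ be the set of all $(r,Y,\Lambda,\delta)$ with $r>0$ for which $y=Y/r$ and
$\lambda=\Lambda/r$ satisfy~\eqref{eq:B} and $\delta^2\norm{y}^2>1$. After squaring~\eqref{eq:B} and
clearing denominators, these are strict polynomial inequalities. Each solution of~\eqref{eq:B} with
$y\neq0$ gives a point of $U$, by taking $r=1/(\norm{y}^2+\norm{\lambda}^2)$ and $\delta=2/\norm{y}$,
and this point tends to $0$ as $\norm{y}\rightarrow\infty$. So Lemma~\ref{lem:curve} provides
solutions $y(s),\lambda(s)$ of~\eqref{eq:B} with $\norm{y(s)}\rightarrow\infty$ as $s\rightarrow0^+$.
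Their coordinates are quotients of analytic functions, and hence convergent Laurent series in $s$
with finitely many negative powers.

For such a series $h$, let $Dh=s\cdot dh/ds$. The operator $D$ multiplies the coefficient of $s^i$
by $i$, so $Dh=O(\lvert h\rvert)$ as $s\rightarrow0^+$. We apply this to the coordinates of $y(s)$ and of
$g(y(s))$. The definition of $R$, the chain rule, and~\eqref{eq:B} give
\begin{align*}
\langle y,Dy\rangle
 &=\langle R(y,\lambda),Dy\rangle-\langle\lambda,D(g(y))\rangle\\
 &=O\bigl(\norm{R(y,\lambda)}\,\norm{y}\bigr)+O\bigl(\norm{\lambda}\,\norm{g(y)}\bigr)
 =O(\norm{y}+1).
\end{align*}
However, $y(s)$ is unbounded, so its leading term is $as^{-p}$ for a vector $a\neq0$ and an integer
$p\geq1$. Therefore $\langle y,Dy\rangle=-(p+o(1))\norm{y}^2$. Since $\norm{y}\rightarrow\infty$, the
two estimates contradict each other.
\end{proof}

\subsection{Removing the Equations}\label{sec:remove}

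\begin{theorem}\label{thm:test}
A polynomial map $g:\RN^n\rightarrow\RN^m$ with real coefficients has a zero if and only
if~\eqref{eq:test} is true.
\end{theorem}

\begin{proof}
Suppose~\eqref{eq:test} is true. For $z=1,2,\dots$, the witness $y$ lies in $B$ and satisfies
$\norm{g(y)}<1/z$. By Lemma~\ref{lem:bounded}, a subsequence of these witnesses converges, and its limit
is a zero of $g$.

Conversely, suppose $g(y^*)=0$. For $t>0$ let
\[
M(t)=\min_{y}\ \bigl(\norm{y}^2+t\norm{g(y)}^2\bigr).
\]
The minimum is attained at some point $y_t$, because the function tends to infinity with $\norm{y}$. Its
gradient vanishes there, which says that $R(y_t,\lambda_t)=0$ for $\lambda_t=t\,g(y_t)$.

Put $\eta_t=t\norm{g(y_t)}^2$. Using $y_t$ as a candidate for $M(t/2)$ shows that
$M(t/2)\leq M(t)-\eta_t/2$. The function $M$ is non-decreasing and at most $\norm{y^*}^2$, so it
converges as $t\rightarrow\infty$, and hence $\eta_t\rightarrow0$. For any given $z$, the left-hand side
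of~\eqref{eq:test} at $(y_t,\lambda_t)$ equals $z^2\eta_t/t+\eta_t^2$, which is less than $1$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strict sentences are special sentences, so it suffices to turn any sentence, in polynomial time, into
an equivalent strict one with the same pattern of $k$ blocks. Let $\varphi(x,y)$ be the matrix, where
$y$ lists the variables of the last block and $x$ all others.

If the last block is universal, apply Lemma~\ref{lem:quad} to $\neg\varphi$, and replace
$(\forall y)\ \varphi(x,y)$ with the equivalent formula $(\forall y,w)\ \norm{g(x,y,w)}^2>0$.

If the last block is existential, apply Lemma~\ref{lem:quad} to $\varphi$ and add $w$ to the list $y$.
The sentence now ends in $(\exists y)\ g(x,y)=0$. For $k\geq2$ we replace this ending
with~\eqref{eq:test}, taking gradients with respect to $y$ only. By Theorem~\ref{thm:test}, applied to
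$g(x,\cdot)$, the two endings are equivalent for every real $x$. The preceding block is universal and
absorbs $\forall z$. The new matrix is one strict inequality of degree at most $6$, and it can be
written down in polynomial time.

The remaining case is $\SR{1}{}=\SR{1}{<}$, the theorem of~\cite{SS17}, which we prove as
Proposition~\ref{prop:first} below.
\end{proof}

\begin{remark}[Two examples]
For $g=(y_1y_2-1,\,y_1)$, the second coordinate of $R$ is $y_2+\lambda_1g_2$. So~\eqref{eq:B} forces
$\lvert y_2\rvert<2$, and the approximate solutions $(1/y_2,y_2)$ cannot escape. For $g=(y-1)^2$, the
zero $y=1$ has no Lagrange multiplier. Still, $y=1-s$ and $\lambda=(1-s)/(2s)$ give $R=0$ and
$\lambda g=s(1-s)/2$, so they satisfy the inequality in~\eqref{eq:test} for small $s>0$.
\end{remark}

\subsection{Lowering the Degree}\label{sec:degree}

For $k\geq 2$ our proof already produces a single inequality of degree at most $6$, which takes a
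separate argument in~\cite[Proposition 2.6]{SS24}. Rescaling the multipliers improves that bound.

\begin{proposition}
For $k\geq2$, truth of sentences with $k$ blocks remains complete for $\SR{k}{}$, respectively
$\PR{k}{}$, if the matrix is a single strict polynomial inequality of degree at most $4$.
\end{proposition}

\begin{proof}
We have seen this if the last block is universal. Otherwise we use
\[
(\forall z)(\exists y,\mu,e,v)\quad
\norm{g}^2+\Bigl\lVert\, ey+\sum_j\mu_j\nabla g_j\Bigr\rVert^2+(v-ez)^2<e^2\bigl(1-\norm{\mu}^2-v^2\bigr)
\]
in place of~\eqref{eq:test}, where $\mu\in\RN^m$ and $e,v\in\RN$. As $g$ is quadratic, the degree is at
most~$4$.

If the inequality holds, then $\norm{\mu}<1$, $\lvert v\rvert<1$, and each summand on the left is less
than $e^2$. So $\lambda=\mu/e$ shows that $y\in B$. Moreover, $\lvert ez\rvert<1+\lvert e\rvert$, which gives
$\norm{g}<\lvert e\rvert<1/(z-1)$ for $z>1$. Letting $z$ grow, we obtain a zero of $g$ as before.

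If $g$ has a zero, take $y=y_t$ and $\lambda_t$ from the proof of Theorem~\ref{thm:test}, and put
$e=\frac12(1+z^2+\norm{\lambda_t}^2)^{-1/2}$, $\mu=e\lambda_t$ and $v=ez$. The right-hand side is at least
$3e^2/4$. The left-hand side is $\norm{g}^2=4e^2\bigl((1+z^2)\eta_t/t+\eta_t^2\bigr)$, which is smaller for
large~$t$.
\end{proof}

\section{Revisiting the First Level}\label{sec:first}

The first level is a problem of a different kind. A strict existential formula defines an open set of
parameters, and $(\exists y)\ y^2=x$ does not. So no fixed substitution works for all real
coefficients, and we have to use that the coefficients are integers.

The method in this section is not new. Bounding a perturbed minimum through a characteristic
polynomial is the approach of Jeronimo and Perrucci~\cite{JP10}. The function $F$ and the exponent $N+1$
below are those of~\cite{O26}, and the coefficient estimate is close to one given by
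Meiburg~\cite[Lemma 2]{Me26}. We arrange the argument so that connectedness replaces the usual
appeal to a bound on the size of a solution.

Let the {\em weight} $\wt{p}$ of a polynomial be the sum of the absolute values of its coefficients.
Weight is subadditive and submultiplicative. Fix a non-negative $f\in\ZN[y_1,\dots,y_n]$ of degree at
most $4$, with $n\geq1$, and define
\[
F(t,y)=6tf(y)+\sum_{i=1}^ny_i^6,\qquad V(t)=\min_yF(t,y)\quad(t>0).
\]
The minimum is attained, and $V$ is continuous, since $V(t)\leq V(t')\leq(t'/t)V(t)$ for $t\leq t'$.
Let $L=\wt{F}$, $N=5^n$, and $H=(2L)^{2^{6n}}$.

\begin{lemma}\label{lem:P}
There is a non-zero $P\in\ZN[t,u]$, of degree $N$ in $u$ and weight at most $H$, such that $P(t,V(t))=0$
for all $t>0$.
\end{lemma}

\begin{proof}
A minimizer of $F(t,\cdot)$ satisfies $y_i^5=-t\,\partial_if(y)$ for all $i$. Substituting
$-t\,\partial_if$ for a factor $y_i^5$ of a term lowers its degree in $y$, and multiplies its weight by at
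most $4\wt{f}\leq L$. Call a monomial $y^\alpha$ {\em reduced} if all its exponents are at most $4$. There
are $N$ of these. For each of them, $Fy^\alpha$ has weight $L$ and degree at most $4n+6$ in $y$. After at
most $4n+6$ rounds, each making one substitution in every term that allows it, $Fy^\alpha$ has become
\[
\sum_{y^\beta\text{ reduced}}A_{\alpha\beta}(t)\,y^\beta,
\qquad\text{where } A_{\alpha\beta}\in\ZN[t] \text{ and } \sum_\beta\wt{A_{\alpha\beta}}\leq L^{4n+7}.
\]
The substitutions do not change the value at a minimizer. The values of the reduced monomials there, one
of which is $1$, therefore form an eigenvector of the matrix $A(t)$ with eigenvalue $V(t)$. Take
$P=\det(uI-A(t))$. Its weight is at most the product of the total weights of the rows, so
$\wt{P}\leq(1+L^{4n+7})^N\leq(2L)^{(4n+7)5^n}\leq H$, using $4n+7\leq11^n$.
\end{proof}

\begin{lemma}\label{lem:region}
Let $\Omega=\{(t,u): u\geq H,\ t\geq u^{N+1}\}$. For every $(t,u)\in\Omega$, the polynomial $f$ has a real
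zero if and only if $V(t)<u$.
\end{lemma}

\begin{proof}
Let $t^au^b$ be the monomial of $P$ for which $(a,b)$ is lexicographically largest. On $\Omega$, every
other monomial $t^iu^j$ of $P$ is at most $t^au^b/u$. This is clear if $i=a$, and if $i<a$, then
$t^iu^j\leq t^{a-1}u^N\leq t^a/u$. The coefficient of $t^au^b$ is a non-zero integer, and the other terms
have total weight at most $H-1<u$. So $P$ has no zero in $\Omega$. By Lemma~\ref{lem:P}, neither does the
continuous function $V(t)-u$. As $\Omega$ is connected, $V(t)-u$ has constant sign on $\Omega$.

If $f(y^*)=0$, then $V(t)\leq\sum_i(y_i^*)^6$ for all $t$, and taking $u$ large shows that the sign is
negative. If $f$ has no zero, it has a positive minimum on the compact set $\{y:\sum_iy_i^6\leq H\}$. For
large $t$ we then have $F(t,y)>H$ both on this set and outside it, and taking $u=H$ shows that the sign
is positive.
\end{proof}

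\begin{proposition}[Schaefer, \v{S}tefankovi\v{c}~\cite{SS17}]\label{prop:first}
$\SR{1}{}=\SR{1}{<}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quad}, it suffices to express that $f=\norm{g}^2$ has a zero, where $g$ consists of
integer polynomials of degree at most $2$. In polynomial time we can write down the strict sentence
\[
(\exists v_0,\dots,v_{9n})(\exists y)\quad
v_0>2L\ \wedge\ \bigwedge_{i=1}^{9n}v_i>v_{i-1}^2\ \wedge\ F(v_{9n},y)<v_{6n}.
\]
The conditions on the $v_i$ alone are satisfiable. They force $v_{6n}>H$ and
$v_{9n}>v_{6n}^{8^n}\geq v_{6n}^{N+1}$, so $(v_{9n},v_{6n})\in\Omega$. By Lemma~\ref{lem:region}, the
sentence is true if and only if $f$ has a zero.
\end{proof}

\section{Conclusion and Open Problems}

Above the first level, a system of $m$ equations can be traded for one strict inequality at the cost of
one universal and $m$ existential variables. The substitution has the same form for all degrees and
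coefficients, and its proof requires no effective bounds.

Schaefer and \v{S}tefankovi\v{c} conjecture that strict sentences remain complete when all variables range
over $[-1,1]$, see~\cite[Conjecture 1.5]{SS24}. Our substitution does not settle this. With compact domains
every strict formula defines an open set of parameters, so the obstacle we met at the first level
reappears. Can Lagrange conditions be combined with the integrality of the coefficients to overcome it?

\end{document}
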